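\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=3.5cm,rmargin=3.5cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ac}{\mathcal{A}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\dc}{\mathcal{D}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\rc}{\mathcal{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Truncation of complexes and $d$-exact categories}
\author{Claude}
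\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kvamme's theorem that a weakly idempotent complete $d$-exact category can be realized as a $d$-cluster tilting subcategory of a weakly idempotent complete exact category, and that the latter is unique. The exact category is found in the quotient of the bounded homotopy category by the admissible $d$-exact sequences. It consists of the objects which can be represented both in non-positive and in non-negative degrees. Existence, uniqueness and the universal property are all deduced from one truncation lemma, which we prove directly from the axioms. No embedding into an abelian category is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Iyama's higher Auslander--Reiten theory \cite{Iya07}, module categories give way to $d$-cluster tilting subcategories, and short exact sequences to exact sequences with $d+2$ terms. Jasso \cite{Jas16} introduced $d$-abelian and $d$-exact categories in order to work with such sequences without referring to an ambient category. One would like to know that the ambient category can be recovered from these axioms. This was shown for $d$-abelian categories in \cite{Kva22,EN22}. For $d$-exact categories it is the following theorem of Kvamme.

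\begin{thm}[{\cite[Theorem 5.3 and Corollary 6.9]{Kva25}}]\label{TheoremA}
Let $\mc$ be a weakly idempotent complete $d$-exact category. Then $\mc$ is equivalent, as a $d$-exact category, to a $d$-cluster tilting subcategory of a weakly idempotent complete exact category. Any two such exact categories are related by an exact equivalence compatible with the embeddings of $\mc$.
\end{thm}

The theorem has since been used to classify $d$-exact structures \cite{EW26}, and it is shown in \cite{HH26} that it fails without weak idempotent completeness. Both papers take Theorem~\ref{TheoremA} as an input, and the original proof is the only one we know of.

That proof begins with the embedding of $\mc$ into the abelian category of left exact functors. The image is $d$-rigid by \cite{Ebr21} and closed under $d$-extensions by \cite{EN23}. One then passes alternately to the objects with a short coresolution and to those with a short resolution. An analysis of Yoneda extensions shows that each step gives an extension-closed subcategory with the right Ext-groups, and that the process stops \cite[Sections 3--5]{Kva25}. Uniqueness takes a separate argument, in which functors are first extended with values in an abelian category, and a filtration theorem is then used to control their image \cite[Section 6]{Kva25}.

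The purpose of this paper is to give a proof which needs none of these steps. For $d=1$ there is nothing to show, because $1$-exact means exact and a $1$-cluster tilting subcategory is the whole category. For $d\geq 2$ we prove the following explicit form of Theorem~\ref{TheoremA}.

\begin{thm}[Theorems \ref{Thm:Existence} and \ref{Thm:Uniqueness}]\label{TheoremB}
Let $\mc$ be a weakly idempotent complete $d$-exact category, $d\geq 2$. Let $\dc$ be the Verdier quotient of $K^b(\mc)$ by the thick subcategory generated by the admissible $d$-exact sequences. Let $\ec\subseteq\dc$ consist of the objects which are isomorphic both to a complex concentrated in degrees $\leq 0$ and to one concentrated in degrees $\geq 0$.
\begin{enumerate}
\item The triangles of $\dc$ make $\ec$ a weakly idempotent complete exact category. The functor $\mc\to\ec$ is an equivalence of $d$-exact categories onto a $d$-cluster tilting subcategory.
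\item Let $\mc\to\bc$ be an equivalence of $d$-exact categories onto a $d$-cluster tilting subcategory of a weakly idempotent complete exact category $\bc$. Then it induces a triangle equivalence $\dc\to D^b(\bc)$, which restricts to an exact equivalence $\ec\to\bc$.
\end{enumerate}
\end{thm}

The proof rests on one operation. If the last differential of a complex is an admissible epimorphism, then the complex maps to an admissible sequence with the same last differential, and the cocone of this map ends one degree earlier (Lemma~\ref{Lem:Step}). Repeating this shows that $\Hom(X,Y)$ is the same in $\dc$ as in $K^b(\mc)$ when $X$ lies in degrees $\leq 0$ and $Y$ in degrees $>-d$. It also shows that $\ec$ is cut out by conditions on cohomology, so that closure under extensions is immediate. Apart from Jasso's axioms, we use only general facts on exact and triangulated categories, in which $d$ plays no role. They are stated in Section~\ref{Subsec:Exact}.

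Several ideas are borrowed. Computing a Verdier quotient in a window of $d$ degrees follows the fundamental domains of Amiot \cite{Ami09} and Guo \cite{Guo11}. The closest work in this direction is that of Tomonaga \cite{Tom26}, who uses such a quotient to realize $d$-stable dg categories as $d$-cluster tilting subcategories of pretriangulated ones. There every morphism has a homotopy $d$-kernel, and truncations come from a $t$-structure. Here $d$-kernels need not exist, and Lemma~\ref{Lem:Step} replaces the $t$-structure. Quotients by conflations were used to embed one-sided exact categories in \cite{HR19} and exact dg categories in \cite{Che24}. Our condition on cohomology is the weak effaceability familiar from the Gabriel--Quillen embedding \cite{Kel90,Ebr21}. Finally, Kvamme already compares a complex with a $d$-kernel of its last differential, inside a given ambient category, in the proofs of \cite[Proposition 6.3 and Lemma 6.5]{Kva25}. Our point is that this comparison is available before an ambient category is known, and is enough to construct one.

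Section~\ref{Sec:Prelim} contains the background. In Section~\ref{Sec:Truncation} we prove the truncation lemma and use it to study $\dc$. Existence is proved in Section~\ref{Sec:Embedding}. In Section~\ref{Sec:Universal} we prove the universal property and uniqueness. We do not revisit the other results of \cite{Kva25}, such as those on $d$-extension closed subcategories.

\subsection*{Conventions}
Categories and functors are additive, and subcategories are full. Complexes are graded cohomologically, with differential $\partial$, and objects are regarded as complexes in degree $0$. Triangles are distinguished. An exact equivalence is an equivalence which preserves and reflects conflations. Verdier quotients are formed in a larger universe if necessary. This does not affect $\ec$, whose Hom-groups turn out to be Hom-groups of $K^b(\mc)$.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Exact and triangulated categories}\label{Subsec:Exact}
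A category is \emph{weakly idempotent complete} if its split epimorphisms have kernels, or equivalently, if its split monomorphisms have cokernels. A complex in an exact category is \emph{acyclic} if it is spliced together from conflations.

Let $\bc$ be a weakly idempotent complete exact category. If a composite $gh$ is a deflation in $\bc$, then so is $g$ \cite[Proposition 7.6]{Bue10}. The acyclic complexes form a thick subcategory of $K^b(\bc)$ \cite[Section 10]{Bue10}, and the quotient is $D^b(\bc)$. The functor $\bc\to D^b(\bc)$ is fully faithful, we have $\Ext^i_\bc(X,Y)=\Hom_{D^b(\bc)}(X,Y[i])$, and a sequence $X\to Y\to Z$ in $\bc$ is a conflation if and only if it extends to a triangle in $D^b(\bc)$. See \cite[Chapter 4]{Kra22} and \cite[Appendix A]{Pos11}.

Morphisms in the quotient of a triangulated category by a thick subcategory $\ac$ can be written as left fractions and as right fractions. A morphism becomes zero in the quotient if and only if it factors through an object of $\ac$, and it becomes invertible if and only if its cone lies in $\ac$. See \cite[Chapter 3]{Kra22}. We also need the following observation of Dyer.

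\begin{proposition}[{\cite{Dye}; see also \cite[Remark 2.18 and Corollary 3.18]{NP19}}]\label{Prop:Dyer}
Let $\ec$ be an extension-closed subcategory of a triangulated category such that $\Hom(X,Y[-1])=0$ for all $X,Y\in\ec$. Then $\ec$ is an exact category whose conflations are the sequences $X\to Y\to Z$ in $\ec$ which extend to triangles.
\end{proposition}

\subsection{Cluster tilting subcategories}
From now on $d\geq2$. Let $\bc$ be as above. A subcategory $\mc\subseteq\bc$ is \emph{$d$-cluster tilting} if every object of $\bc$ has a right and a left $\mc$-approximation, a deflation from an object of $\mc$ and an inflation to an object of $\mc$, and if
\begin{align*}
\mc&=\{B\in\bc\mid \Ext^i_\bc(B,\mc)=0\text{ for }0<i<d\}\\
&=\{B\in\bc\mid \Ext^i_\bc(\mc,B)=0\text{ for }0<i<d\}.
\end{align*}
The induced $d$-exact structure on $\mc$ consists of the complexes $M^0\to\cdots\to M^{d+1}$ in $\mc$ which are acyclic in $\bc$; see \cite[Theorem 4.14]{Jas16} and \cite[Theorem 2.6]{Kva25}. The next lemma goes back to \cite{Iya07}.

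\begin{lemma}\label{Lem:CTResolution}
If $\mc$ is $d$-cluster tilting in $\bc$, then for each $B\in\bc$ there is an acyclic complex $0\to P^{1-d}\to\cdots\to P^0\to B\to0$ with all $P^i\in\mc$, which stays exact under $\Hom(M,-)$ for all $M\in\mc$.
\end{lemma}

\begin{proof}
Right $\mc$-approximations are deflations, since a deflation factors through each of them. Put $B_0=B$ and choose conflations $B_{j+1}\to P^{-j}\to B_j$ whose second maps are right $\mc$-approximations. For $M\in\mc$ the long exact sequences give $\Ext^1(M,B_{j+1})=0$, and $\Ext^{i+1}(M,B_{j+1})\cong\Ext^i(M,B_j)$ for $0<i<d-1$. Hence $\Ext^i(M,B_{d-1})=0$ for $0<i<d$. So $B_{d-1}\in\mc$, and we use it as the leftmost term.
\end{proof}

\subsection{Higher exact categories}
A complex $S=(S^0\to\cdots\to S^{d+1})$ in a category $\mc$ is \emph{$d$-exact} if, for all $M\in\mc$, the complex $\Hom(M,S)$ is exact except possibly at $\Hom(M,S^{d+1})$, and $\Hom(S,M)$ is exact except possibly at $\Hom(S^0,M)$. A \emph{$d$-exact category} is a category with a class of $d$-exact sequences, called \emph{admissible}, which satisfies the self-dual axioms of \cite[Definition 4.2]{Jas16}. The first and last maps of admissible sequences are the \emph{admissible monomorphisms} and \emph{admissible epimorphisms}. We use only the following parts of the axioms, together with their duals.
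\begin{enumerate}
\item[(A0)] The zero sequence is admissible. If a chain map $S\to T$ between $d$-exact sequences is invertible in two degrees which are consecutive modulo $d+2$, then $S$ is admissible if and only if $T$ is.
\item[(A1)] A composite of admissible epimorphisms is an admissible epimorphism.
\item[(A2)] For an admissible epimorphism $p\colon P\to Z$ and any morphism $f\colon Y\to Z$, there is an admissible epimorphism $q\colon Q\to Y$ such that $fq$ factors through $p$.
\end{enumerate}
Here (A0) is axiom (E0) together with closure under weak isomorphisms, (A1) is (E1)$^{\mathrm{op}}$, and (A2) records the last square of the $d$-pullback in (E2)$^{\mathrm{op}}$.

For the rest of the paper $\mc$ is a weakly idempotent complete $d$-exact category. The second assertion below is a case of Klapproth's strong obscure axiom \cite[Theorem B]{Kla22}. We include a direct proof.

\begin{lemma}\label{Lem:Obscure}
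Split epimorphisms in $\mc$ are admissible epimorphisms. If a composite $gh$ is an admissible epimorphism, then so is $g$.
\end{lemma}

\begin{proof}
By a disk we mean a complex $I=(M\xrightarrow{1}M)$ placed in two adjacent degrees among $0,\dots,d+1$. Since $I$ is contractible, $S$ is $d$-exact if and only if $S\oplus I$ is. Since $d\geq2$, (A0) applies to the inclusion $S\to S\oplus I$. Hence adding or removing a disk preserves admissibility. Adding disks shows that split epimorphisms are admissible, and that $1_Y\oplus p$ is an admissible epimorphism whenever $p$ is.

Now let $g\colon Y\to Z$, and let $p=gh\colon P\to Z$ be an admissible epimorphism. By (A1), so is $(g\;\;p)=(g\;\;1_Z)\circ(1_Y\oplus p)$. This map differs from $(g\;\;0)$ by an automorphism of $Y\oplus P$, so there is an admissible sequence $T$ ending in $(g\;\;0)$. Let $\iota\colon P\to T^d$ and $\pi\colon T^d\to P$ be the inclusion and the projection. By $d$-exactness $\iota=\partial s$ for some $s\colon P\to T^{d-1}$. If $I$ is the disk on $P$ in degrees $d-1,d$, then $(\pi\partial,\pi)\colon T\to I$ is a chain map with section $(s,\iota)$. By weak idempotent completeness it has a kernel $T'$, and $T\cong T'\oplus I$. So $T'$ is admissible, and its last map is $g$.
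\end{proof}

\section{Truncation of complexes}\label{Sec:Truncation}

Put $\kc=K^b(\mc)$. We write $\kc^{\leq n}$, $\kc^{\geq n}$ and $\kc^{[a,n]}$ for the classes of complexes whose terms vanish outside the indicated degrees. An \emph{admissible complex} is an admissible sequence placed in any degrees $m-d-1,\dots,m$. We say that it \emph{ends in degree $m$}. For such a complex $S$ and any $X\in\kc$ we have
\begin{equation}\label{Eq:Orthogonal}
\Hom_\kc(X,S)=0\ \text{ if }X^m=0,\qquad \Hom_\kc(S,X)=0\ \text{ if }X^{m-d-1}=0.
\end{equation}
Indeed, this is the definition of $d$-exactness when $X$ has one term, and every bounded complex is an iterated extension of its terms, each placed in its own degree.

Let $\ac\subseteq\kc$ be the thick subcategory generated by the admissible complexes, and let $\dc=\kc/\ac$. These definitions are self-dual, so each result below may be used in its dual form.

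\subsection{Local exactness}

\begin{definition}
A complex $X\in\kc$ is \emph{locally exact in degree $i$} if for each $f\colon M\to X^i$ in $\mc$ with $\partial f=0$ there is an admissible epimorphism $p\colon M'\to M$ such that $fp$ factors through $\partial\colon X^{i-1}\to X^i$. Dually, $X$ is \emph{colocally exact in degree $i$} if for each $f\colon X^i\to M$ with $f\partial=0$ there is an admissible monomorphism $j\colon M\to M'$ such that $jf$ factors through $\partial\colon X^i\to X^{i+1}$.
\end{definition}

Both conditions depend only on $X^{i-1}\to X^i\to X^{i+1}$, and both hold if $X^i=0$.

\begin{lemma}\label{Lem:Local}
The complexes in $\ac$ are locally exact in every degree. For each $i$, the class of complexes which are locally exact in degree $i$ is closed under isomorphisms, direct summands and extensions in $\dc$.
\end{lemma}

\begin{proof}
Local exactness of $X$ in degree $i$ says that each morphism $M\to X[i]$ in $\kc$ with $M\in\mc$ is annihilated by an admissible epimorphism onto $M$. This property passes to isomorphic objects and to summands in $\kc$. Let $X\to Y\to Z\to X[1]$ be a triangle in $\kc$ in which $X$ and $Z$ have the property, and let $y\colon M\to Y[i]$. Choose an admissible epimorphism $p$ annihilating the composite $M\to Z[i]$. Then $yp$ lifts to $X[i]$, and the lift is annihilated by an admissible epimorphism $q$. Thus $ypq=0$, and $Y$ has the property by (A1). This proves the closure properties in $\kc$.

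An admissible complex is locally exact in its last degree by (A2), and in all other degrees by $d$-exactness. The first assertion follows. Consequently, if $X\to Y$ has its cone in $\ac$, then $X$ is locally exact in degree $i$ if and only if $Y$ is. Every isomorphism in $\dc$ is a fraction of two such maps, so the property is invariant under isomorphisms in $\dc$. Up to isomorphism, triangles and direct sums in $\dc$ come from $\kc$, which gives the rest.
\end{proof}

The following lemma is the main tool of the paper.

\begin{lemma}\label{Lem:Step}
Let $X\in\kc^{[a,m]}$ be locally exact in degree $m$, where $a\leq m-d$. Then there is a triangle
\[
X'\to X\xrightarrow{u}S\to X'[1]
\]
in $\kc$, where $X'\in\kc^{[a,m-1]}$, the complex $S$ is admissible and ends in degree $m$, and $u$ is the identity in degrees $m-1$ and $m$.
\end{lemma}

\begin{proof}
Local exactness, applied to the identity of $X^m$, shows that an admissible epimorphism factors through $\partial\colon X^{m-1}\to X^m$. By Lemma~\ref{Lem:Obscure}, $\partial$ is the last map of an admissible complex $S$ ending in degree $m$. The complexes $\Hom(X^j,S)$ are exact in degrees below $m$, so the identity maps in degrees $m$ and $m-1$ extend, one degree at a time, to a chain map $u\colon X\to S$.

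The cone of $u$ contains the cone of the identity of $X^{m-1}\to X^m$ as a degreewise split, contractible subcomplex. Factoring it out does not change the homotopy type. Let $X'$ be the quotient, shifted by $[-1]$. Its terms are made up of the objects $X^j$ with $j\leq m-2$, placed in degree $j$, and the objects $S^j$ with $m-d-1\leq j\leq m-2$, placed in degree $j+1$. Hence $X'\in\kc^{[a,m-1]}$.
\end{proof}

\begin{corollary}\label{Cor:Truncation}
Let $X\in\kc^{[a,m]}$ be locally exact in all degrees $>n$, where $a+d-1\leq n\leq m$. Then there is a triangle $X'\to X\to C\to X'[1]$ in $\kc$, where $X'\in\kc^{[a,n]}$ and $C$ is an iterated extension of admissible complexes ending in degrees $n+1,\dots,m$. In particular, $X'\cong X$ in $\dc$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{Lem:Step} $m-n$ times. Each step preserves local exactness by Lemma~\ref{Lem:Local}, and the octahedral axiom describes the cone $C$ of the composite.
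\end{proof}

We call this \emph{truncating $X$ at $n$}. The inequalities can always be arranged by decreasing $a$ and increasing $m$. If $X\in\ac$, then $X$ can be truncated at any $n$, and $X'\in\ac$.

\subsection{Morphisms in the quotient}

\begin{proposition}\label{Prop:Hom}
\leavevmode
\begin{enumerate}
\item If $A\in\ac\cap\kc^{\leq m}$ and $Y\in\kc^{\geq m-d}$, then $\Hom_\kc(A,Y)=0$.
\item If $X\in\kc^{\leq0}$ and $Y\in\kc^{\geq1-d}$, then $\Hom_\kc(X,Y)\to\Hom_\dc(X,Y)$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Truncate $A$ at $m-d-1$ to get $A'\to A\to C$. Then $\Hom_\kc(A',Y)=0$ for degree reasons, and $\Hom_\kc(C,Y)=0$ by \eqref{Eq:Orthogonal}.

(2) Every morphism $X\to A$ in $\kc$ with $A\in\ac$ factors through some $A'\in\ac\cap\kc^{\leq0}$. Indeed, truncating $A$ at $0$ gives $A'\to A\to C$ with $\Hom_\kc(X,C)=0$ by \eqref{Eq:Orthogonal}. For such an $A'$, part (1) gives
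\[
\Hom_\kc(A',Y)=0=\Hom_\kc(A',Y[1]).
\]
A morphism $X\to Y$ which vanishes in $\dc$ factors through an object of $\ac$, hence through such an $A'$, and is therefore zero.

For surjectivity, write a morphism in $\dc$ as $s^{-1}f$, where $f\colon X\to Z$ and
\[
Y\xrightarrow{s}Z\xrightarrow{t}A\to Y[1]
\]
is a triangle in $\kc$ with $A\in\ac$. Factor $tf$ as $X\xrightarrow{v}A'\xrightarrow{w}A$ with $A'$ as above. Since $\Hom_\kc(A',Y[1])=0$, we have $w=tw'$ for some $w'\colon A'\to Z$. Then $t(f-w'v)=0$, so $f-w'v=sg$ for some $g\colon X\to Y$ in $\kc$. As $w'v$ vanishes in $\dc$, we get $s^{-1}f=g$.
\end{proof}

\begin{corollary}\label{Cor:Kernel}
\leavevmode
\begin{enumerate}
\item A complex in $\kc$ which is locally exact in every degree lies in $\ac$.
\item A complex in $\ac\cap\kc^{[0,d+1]}$ is an admissible sequence.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Truncate such a complex $X$ at a degree below all of its non-zero terms. Then $X'\to X$ is zero, so $X$ is a summand of $C\in\ac$.

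(2) For such a complex $X$, Lemma~\ref{Lem:Step} gives $X'\to X\xrightarrow{u}S$ with $X'\in\ac\cap\kc^{[0,d]}$. By Proposition~\ref{Prop:Hom}(1) we have $\Hom_\kc(X',X')=0$. So $u$ is a homotopy equivalence, and $X$ is $d$-exact. Since $u$ is the identity in degrees $d$ and $d+1$, (A0) shows that $X$ is admissible.
\end{proof}

\subsection{Comparison with derived categories}
The next result is used both for existence and for uniqueness.

\begin{proposition}\label{Prop:Comparison}
Let $\bc$ be a weakly idempotent complete exact category, and let $\mc\to\bc$ be a fully faithful functor, which we treat as an inclusion. Assume the following.
\begin{enumerate}
\item[(a)] Admissible sequences are acyclic in $\bc$.
\item[(b)] A morphism of $\mc$ which is a deflation in $\bc$ is an admissible epimorphism.
\item[(c)] For each $B\in\bc$ there is a bounded acyclic complex $\cdots\to P^{-1}\to P^0\to B\to0$ with all $P^i\in\mc$, which stays exact under $\Hom(M,-)$ for all $M\in\mc$.
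\end{enumerate}
Then $\ac$ consists precisely of the complexes in $\kc$ which are acyclic in $\bc$, and the induced functor $\Phi\colon\dc\to D^b(\bc)$ is a triangle equivalence.
\end{proposition}

\begin{proof}
By (a) the complexes in $\ac$ are acyclic, so $\Phi$ is defined. Conversely, let $X\in\kc$ be acyclic, and let $f\colon M\to X^i$ in $\mc$ satisfy $\partial f=0$. Then $f$ factors through the kernel $Z$ of $X^i\to X^{i+1}$. Pull back the deflation $X^{i-1}\to Z$ to a deflation $B\to M$, and use (c) to choose a deflation $M'\to B$ with $M'\in\mc$. The composite $p\colon M'\to M$ is an admissible epimorphism by (b), and $fp$ factors through $X^{i-1}\to X^i$. Hence $X\in\ac$ by Corollary~\ref{Cor:Kernel}(1).

Let $\rc\subseteq K^b(\bc)$ be the triangulated subcategory of acyclic complexes which stay exact under $\Hom(M,-)$ for all $M\in\mc$. Then $\Hom(\kc,\rc)=0$ in $K^b(\bc)$. As usual, let $\kc*\rc$ be the class of objects $Y$ occurring in a triangle $X\to Y\to R\to X[1]$ with $X\in\kc$ and $R\in\rc$. The triangles defining $\rc*\kc$ split, so $\rc*\kc\subseteq\kc*\rc$. By associativity of $*$, the class $\kc*\rc$ is closed under extensions. It is also closed under shifts and contains $\bc$ by (c), so it is all of $K^b(\bc)$.

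Thus every bounded complex over $\bc$ receives a quasi-isomorphism from a complex in $\kc$, and $\Phi$ is dense. Moreover, any quasi-isomorphism $Y\to X$ with $X\in\kc$ can be precomposed with a quasi-isomorphism $X'\to Y$ with $X'\in\kc$, and the composite is invertible in $\dc$ by the first paragraph. Applied to the denominator of a fraction, this shows that $\Phi$ is full. Applied to a quasi-isomorphism which annihilates a morphism of $\kc$, it shows that $\Phi$ is faithful.
\end{proof}

\section{The embedding theorem}\label{Sec:Embedding}

As in the introduction, let $\ec\subseteq\dc$ consist of the objects which are isomorphic in $\dc$ both to a complex in $\kc^{\leq0}$ and to a complex in $\kc^{\geq0}$.

\begin{lemma}\label{Lem:Window}
For $X\in\dc$ the following are equivalent.
\begin{enumerate}
\item $X\in\ec$.
\item $X$ is locally exact in all degrees $>0$ and colocally exact in all degrees $<0$.
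\item $X$ is isomorphic in $\dc$ to a complex in $\kc^{[1-d,0]}$ and to a complex in $\kc^{[0,d-1]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Lemma~\ref{Lem:Local} and its dual. Assume (2). By the dual of Corollary~\ref{Cor:Truncation} we may replace $X$ by a complex in $\kc^{\geq0}$, and this complex still satisfies (2). Corollary~\ref{Cor:Truncation} with $a=0$ and $n=d-1$ then replaces it by a complex in $\kc^{[0,d-1]}$. The other half of (3) is dual.
\end{proof}

\begin{proposition}\label{Prop:Exact}
The category $\ec$ is a weakly idempotent complete exact category, whose conflations are the sequences which extend to triangles in $\dc$. The functor $\mc\to\ec$ is fully faithful.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Window}(2), together with Lemma~\ref{Lem:Local} and its dual, $\ec$ is closed under extensions and summands in $\dc$. If $X\in\kc^{\leq0}$ and $Y\in\kc^{\geq0}$, then Proposition~\ref{Prop:Hom}(2) gives $\Hom_\dc(X,Y[-1])=\Hom_\kc(X,Y[-1])=0$. So Proposition~\ref{Prop:Dyer} applies. A split epimorphism in a triangulated category has a kernel, which is a summand of its source. Hence $\ec$ is weakly idempotent complete. The last assertion is a case of Proposition~\ref{Prop:Hom}(2).
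\end{proof}

We next observe that a complex representing an object of $\ec$ is also a resolution of it.

\begin{lemma}\label{Lem:Resolution}
Let $X\in\kc^{\leq0}$ be an object of $\ec$. Then the complex
\[
\cdots\to X^{-2}\xrightarrow{\partial}X^{-1}\xrightarrow{\partial}X^0\to X\to0
\]
of objects of $\ec$ is acyclic, where $X^0\to X$ is the inclusion. If $X\in\kc^{[1-d,0]}$, then it stays exact under $\Hom_\ec(M,-)$ for all $M\in\mc$.
\end{lemma}

\begin{proof}
For $i\leq0$ let $Z^i\in\kc^{\leq0}$ be the complex $\cdots\to X^{i-1}\to X^i$, with $X^i$ placed in degree $0$. It is colocally exact in negative degrees because $X$ is, so $Z^i\in\ec$ by Lemma~\ref{Lem:Window}. The differential defines a chain map $Z^{i-1}\to X^i$ whose cone is $Z^i$, up to signs. This gives conflations $Z^{i-1}\to X^i\to Z^i$ in which the second map is the inclusion. Since $Z^0=X$, they splice to the stated complex.

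If $X\in\kc^{[1-d,0]}$, then $Z^i\in\kc^{[1-d,0]}$. By Proposition~\ref{Prop:Hom}(2) every morphism $M\to Z^i$ is then represented by a chain map, and so factors through $X^i\to Z^i$. Hence $\Hom_\ec(M,-)$ is exact on each of these conflations.
\end{proof}

\begin{theorem}\label{Thm:Existence}
The essential image of $\mc$ is a $d$-cluster tilting subcategory of $\ec$. A complex $M^0\to\cdots\to M^{d+1}$ in $\mc$ is admissible if and only if it is acyclic in $\ec$. Thus $\mc$ is equivalent to its essential image as a $d$-exact category.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition~\ref{Prop:Comparison} for $\bc=\ec$. An admissible complex ending in degree $0$ is a zero object of $\ec$, so (a) follows from Lemma~\ref{Lem:Resolution}. Condition (c) follows from Lemmas~\ref{Lem:Window} and~\ref{Lem:Resolution}. For (b), let $g\colon M'\to M$ be a morphism of $\mc$ which is a deflation in $\ec$. Its kernel is isomorphic in $\dc$ to the complex $M'\xrightarrow{g}M$ in degrees $0,1$, which is therefore locally exact in degree $1$. So an admissible epimorphism factors through $g$, and Lemma~\ref{Lem:Obscure} gives (b).

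Proposition~\ref{Prop:Comparison} and Corollary~\ref{Cor:Kernel}(2) now give the assertion on admissible sequences. We also obtain an equivalence $\Phi\colon\dc\to D^b(\ec)$, and $\Phi(X)\cong X$ for each $X\in\ec$ by Lemma~\ref{Lem:Resolution}. Hence
\begin{equation}\label{Eq:Ext}
\Ext^i_\ec(X,Y)\cong\Hom_\dc(X,Y[i])\qquad\text{for }X,Y\in\ec.
\end{equation}
For $X,Y\in\mc$ and $0<i<d$ this group vanishes by Proposition~\ref{Prop:Hom}(2). By (c), each object of $\ec$ has a right $\mc$-approximation which is a deflation. Dually, it has a left $\mc$-approximation which is an inflation.

Suppose now that $X\in\ec$ satisfies $\Ext^i_\ec(X,\mc)=0$ for $0<i<d$. Represent $X$ by a complex in $\kc^{[-r,0]}$ with $r\geq0$ minimal. Then $r<d$ by Lemma~\ref{Lem:Window}. If $r>0$, the projection $X\to X^{-r}[r]$ vanishes in $\dc$ by \eqref{Eq:Ext}, so it is null-homotopic by Proposition~\ref{Prop:Hom}(2). This means that $X^{-r}\to X^{1-r}$ is a split monomorphism. As $\mc$ is weakly idempotent complete, we can split off the contractible summand $X^{-r}\xrightarrow{1}X^{-r}$, contrary to the choice of $r$. So $r=0$, and $X$ is isomorphic to an object of $\mc$. The case where $\Ext^i_\ec(\mc,X)=0$ for $0<i<d$ is dual.
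\end{proof}

\section{The universal property}\label{Sec:Universal}

Let $\bc$ be a weakly idempotent complete exact category, identified with its essential image in $D^b(\bc)$. Let $F\colon\mc\to\bc$ be a functor which sends admissible sequences to acyclic complexes. Applying $F$ termwise gives a triangle functor $\Phi\colon\dc\to D^b(\bc)$. We first recover the universal property of \cite[Theorem 6.7]{Kva25}.

\begin{proposition}\label{Prop:Universal}
The functor $\Phi$ restricts to an exact functor $\overline F\colon\ec\to\bc$ extending $F$. Every exact extension of $F$ is naturally isomorphic to $\overline F$.
\end{proposition}

\begin{proof}
Represent an object of $\ec$ by $X\in\kc^{\leq0}$ and by $Y\in\kc^{\geq0}$. By Proposition~\ref{Prop:Hom}(2), an isomorphism $X\cong Y$ in $\dc$ comes from a chain map $f$. Up to signs, its cone is
\[
\cdots\to X^{-1}\to X^0\xrightarrow{f^0}Y^0\to Y^1\to\cdots.
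\]
This complex lies in $\ac$, so its image under $F$ is acyclic. Hence $F(X)$ is a resolution of the image of $F(f^0)$, and $\Phi(X)$ is isomorphic to this object of $\bc$. So $\Phi$ restricts to a functor $\overline F$. It is exact, because conflations on both sides are the sequences which extend to triangles.

Let $G\colon\ec\to\bc$ be any exact extension of $F$. For an object $X\in\kc^{[1-d,0]}$ of $\ec$, Lemma~\ref{Lem:Resolution} identifies $G(X)$ with the cokernel of $F(X^{-1})\to F(X^0)$, naturally with respect to chain maps. Every object of $\ec$ is isomorphic to such an $X$, and all morphisms between them come from chain maps by Proposition~\ref{Prop:Hom}(2). Hence $G\cong\overline F$.
\end{proof}

\begin{theorem}\label{Thm:Uniqueness}
Suppose that $F$ is an equivalence of $d$-exact categories from $\mc$ onto a $d$-cluster tilting subcategory of $\bc$. Then $\Phi\colon\dc\to D^b(\bc)$ is a triangle equivalence, and $\overline F\colon\ec\to\bc$ is an exact equivalence.
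\end{theorem}

\begin{proof}
We check the hypotheses of Proposition~\ref{Prop:Comparison}. Condition (a) holds by assumption, and (c) is Lemma~\ref{Lem:CTResolution}. Given a deflation between objects of $\mc$, resolve its kernel by the same lemma. This gives an acyclic complex with $d+2$ terms in $\mc$, hence an admissible sequence, which ends in the given deflation. So (b) holds, and $\Phi$ is an equivalence. In particular $\overline F$ is fully faithful. It reflects conflations, because $\Phi$ reflects triangles.

Let $B\in\bc$. By Lemma~\ref{Lem:CTResolution} and its dual, there are $X\in\kc^{\leq0}$ and $Y\in\kc^{\geq0}$ with $\Phi(X)\cong B\cong\Phi(Y)$. Then $X\cong Y$ in $\dc$, so $X\in\ec$. Hence $\overline F$ is dense.
\end{proof}

Proposition~\ref{Prop:Exact} and Theorems~\ref{Thm:Existence} and~\ref{Thm:Uniqueness} together prove Theorem~\ref{TheoremB}, and with it Theorem~\ref{TheoremA}.

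\end{document}
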